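\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp asymptotics and uniqueness of the optimal favorable region in a Neumann spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the positive principal eigenvalue of a Neumann problem with bang-bang indefinite weight, among the favorable sets of measure $\delta$ in a bounded domain $\Omega\subset\R^N$, $N\ge2$. Ferreri, Mazzoleni, Pellacci and Verzini proved that, as $\delta\to0$, optimal sets concentrate at points of maximal mean curvature and have spherical asymmetry $o(\delta^{1/(2N)})$. We show that the asymmetry has exact order $\delta^{1/N}$ and we compute its leading profile, assuming only $\partial\Omega\in C^2$. We also find the next term of the optimal eigenvalue, which selects the least umbilic among the points of maximal mean curvature. For smooth domains, the problem is shown to be equivalent to the minimization of a smooth function on $\partial\Omega$. If the mean curvature has a unique, nondegenerate maximum point, this gives uniqueness of the optimal set and expansions of every order. Finally, for arbitrary $\delta$, we prove that optimal sets always adhere to an open portion of $\partial\Omega$, but can be disconnected.
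\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49R05, 49Q10; 35B25, 35R35, 92D25.}

\section{Introduction}

Fix $N\ge2$, $\beta>0$, and a bounded connected open set $\Omega\subset\R^N$ with boundary of class at least $C^2$. For a measurable $D\subset\Omega$ we set $m_D:=\ind{D}-\beta\ind{\Omega\setminus D}$ and
\[
\lambda(D,\Omega):=\inf\left\{\int_\Omega|\nabla u|^2: u\in H^1(\Omega),\ \int_\Omega m_Du^2=1\right\}.
\]
We call $\delta$ \emph{admissible} if $0<\delta<\beta|\Omega|/(1+\beta)$. When $|D|$ is admissible, $\lambda(D,\Omega)$ is the only $\lambda>0$ for which
\begin{equation}\label{eq:eig}
-\Delta u=\lambda m_Du\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega
\end{equation}
has a positive solution. The subject of this paper is the problem
\[
\Lambda(\delta):=\min\{\lambda(D,\Omega):D\subset\Omega,\ |D|=\delta\}.
\]
The minimum is attained. Up to a null set, every minimizer has the form $D_\delta=\{u_\delta>t_\delta\}$, where $u_\delta>0$ is its eigenfunction and $|\{u_\delta=t_\delta\}|=0$; see \cite{LY} and \cite[Section 2]{LLNP}. We always work with this representative. By elliptic regularity, $u_\delta\in W^{2,p}(\Omega)$ for all $p<\infty$.

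The problem goes back to Cantrell and Cosner \cite{CC}. A population obeying $u_t-d\Delta u=m_Du-u^2$, with no flux across $\partial\Omega$, survives exactly when $d<1/\lambda(D,\Omega)$. Hence $D_\delta$ is the best way of placing a favorable region of given size. We refer to \cite{MNP} for a survey, and to \cite{FMP} for recent interior regularity results in related control problems.

As $\delta\to0$, the relevant model is the ball $B=B_{r_2}$ of measure $2$ in $\R^N$. Let $m:=\ind B-\beta\ind{\R^N\setminus B}$ and $I:=\lambda(B,\R^N)$. By \cite[Section 2]{MPV}, $I$ is attained by a positive radial function $w\in C^{1,1}(\R^N)$, unique up to a factor, which solves $-\Delta w=Imw$. It is given by Bessel functions on each side of $\partial B$, it satisfies $w'(r)<0$ for $r>0$, and it decays exponentially with its derivatives. We normalize it by $w(r_2)=1$.

For $P\in\partial\Omega$, let $A_P$ be the second fundamental form (positive for balls), $H_P=\tr A_P/(N-1)$ the mean curvature, and $\mathring A_P=A_P-H_P\,\mathrm{Id}$. We put
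\[
\eps:=\delta^{1/N},\qquad\widehat H:=\max_{\partial\Omega}H>0,\qquad\widehat S:=\max\{|\mathring A_P|^2:H_P=\widehat H\}.
\]
We denote by $P_\delta$ any maximum point of $u_\delta$ on $\partial\Omega$. Mazzoleni, Pellacci and Verzini \cite{MPV} showed that, for $\partial\Omega\in C^{2,\alpha}$ and $\delta$ small, $P_\delta$ is the only local maximum point of $u_\delta$ in $\overline\Omega$, and $D_\delta$ is connected and close to a half ball. To our knowledge, the finest description available is the following one, due to Ferreri, Mazzoleni, Pellacci and Verzini.

\begin{theorem}[{\cite[Theorems 1.2, 1.3]{FMPV}}]\label{thm:old}
If $\partial\Omega\in C^{2,1}$, then $H_{P_\delta}\to\widehat H$ and $\Lambda(\delta)=I\eps^{-2}(1-\Gamma\widehat H\eps+o(\eps))$, where $\Gamma=\Gamma(N,\beta)>0$. If $\partial\Omega\in C^{3,\theta}$, then $D_\delta$ is the part of $\Omega$ enclosed by a radial graph $\eps(r_2+\rho_\delta)$ centered at a boundary point, with $\|\rho_\delta\|_{C^{1,1}}\to0$ and $\|\rho_\delta\|_{L^2}=o(\eps^{1/2})$.
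\end{theorem}

This leaves open the true size of $\rho_\delta$, the choice among several maximum points of $H$, and the uniqueness of $D_\delta$. We address all three points. The asymptotic statements below refer to $\delta\to0$ and hold for every choice of the optimal set. We begin with the eigenvalue.

\begin{theorem}\label{thm:eig}
\begin{enumerate}
\item If $\partial\Omega\in C^2$, then $H_{P_\delta}\to\widehat H$ and $\Lambda(\delta)=I\eps^{-2}(1-\Gamma\widehat H\eps+o(\eps))$.
\item There are $\Gamma_1\in\R$ and $\Gamma_2>0$, depending only on $N$ and $\beta$, such that if $\partial\Omega\in C^3$ then
\[
\Lambda(\delta)=I\eps^{-2}\Big(1-\Gamma\widehat H\eps+(\Gamma_1\widehat H^2-\Gamma_2\widehat S)\eps^2+o(\eps^2)\Big).
\]
Moreover $\widehat H-H_{P_\delta}=o(\eps)$ and $|\mathring A_{P_\delta}|^2\to\widehat S$.
\end{enumerate}
\end{theorem}

Turning to the shape, we use orthonormal coordinates in which $e_N$ is the inner normal at $P_\delta$. In Section \ref{sec:lin} we associate with each symmetric matrix $A$ a function $\rho^A$ on the upper hemisphere $\Sp^{N-1}_+$. It is linear in $A$ and has an explicit expansion in spherical harmonics, see \eqref{eq:series}.

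\begin{theorem}\label{thm:shape}
Let $\partial\Omega\in C^2$ and $\alpha\in(0,1)$. There are $c,C>0$ such that, for $\delta$ small,
\[
D_\delta=\left\{x\in\Omega:|x-P_\delta|<\eps\left(r_2+\rho_\delta\Big(\frac{x-P_\delta}{|x-P_\delta|}\Big)\right)\right\}
\]
and the following properties hold.
\begin{enumerate}
\item $\|\rho_\delta\|_{C^{1,\alpha}(\Sp^{N-1})}\le C\eps$ and $\|\rho_\delta-\eps\rho^{A_{P_\delta}}\|_{C^{1,\alpha}(\Sp^{N-1}_+)}=o(\eps)$.
\item If $\partial\Omega\in C^{2,\alpha}$, then $\rho_\delta$ can be chosen so that also $\|\rho_\delta\|_{C^{2,\alpha}(\Sp^{N-1})}\le C\eps$.
\item With the infimum taken over all the balls $\mathcal B\subset\R^N$,
\[
c\,\delta^{1/N}\le\inf_{\mathcal B}\frac{|D_\delta\triangle(\mathcal B\cap\Omega)|}{|D_\delta|}\le C\,\delta^{1/N}.
\]
\end{enumerate}
\end{theorem}

Thus the rate $\delta^{1/N}$ is optimal in every domain, even if the center is allowed to leave $\partial\Omega$. For smooth domains the whole problem becomes finite dimensional.

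\begin{theorem}\label{thm:red}
Let $\partial\Omega\in C^\infty$. There are $\eps_0>0$, a function $F\in C^\infty([0,\eps_0)\times\partial\Omega)$ with
\begin{equation}\label{eq:F}
F(\eps,P)=I\Big(1-\Gamma H_P\eps+(\Gamma_1H_P^2-\Gamma_2|\mathring A_P|^2)\eps^2+O(\eps^3)\Big),
\end{equation}
and sets $D(\eps,P)\subset\Omega$, such that for $0<\eps<\eps_0$
\[
\Lambda(\eps^N)=\eps^{-2}\min_{\partial\Omega}F(\eps,\cdot),
\]
and $P\mapsto D(\eps,P)$ is a bijection from the minimum points of $F(\eps,\cdot)$ onto the optimal sets, with inverse $D_\delta\mapsto P_\delta$. In particular, for $\delta$ small:
\begin{enumerate}
\item if $\{H=\widehat H\}$ consists of $k$ nondegenerate critical points of $H$, there are at most $k$ optimal sets, and $\dist(P_\delta,\{H=\widehat H\})=O(\eps)$;
\item if moreover $k=1$, the optimal set is unique, and $\delta^{2/N}\Lambda(\delta)$ and $P_\delta$ are $C^\infty$ functions of $\delta^{1/N}$ up to $\delta=0$;
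\item if $\Omega$ is a ball, the optimal set is axially symmetric and unique up to rotations.
\end{enumerate}
\end{theorem}

Our last result requires no smallness of $\delta$. Optimal sets have been expected to reach $\partial\Omega$ and to be connected for all admissible $\delta$; see the introduction of \cite{MPV}. This was known for intervals and orthotopes \cite{LY,LLNP}, and for small $\delta$ \cite{MPV}. The first property turns out to be always true, while the second one can fail.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item Let $\partial\Omega\in C^2$. For every admissible $\delta$ and every optimal set, $\max_{\partial\Omega}u_\delta>t_\delta$. Hence $D_\delta\supset\Omega\cap B_r(P_\delta)$ for some $r>0$, and $\mathcal H^{N-1}(\partial D_\delta\cap\partial\Omega)>0$.
\item For all $N\ge2$ and $\beta>0$ there are a smooth domain $\Omega$, diffeomorphic to a ball, and an admissible $\delta$ for which no optimal set is connected.
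\end{enumerate}
\end{theorem}

The domain in the second part is not convex, and we do not decide connectedness in convex domains.

Both \cite{MPV} and \cite{FMPV} indicate the jump of the weight as the obstacle to a linearization. We remove it by a change of variables which fixes the free boundary. A single unknown $\phi\in W^{2,p}$ describes the displacement of the level sets near $\partial B$, as in the partial hodograph transform \cite{KN}, and the variation of the eigenfunction away from $\partial B$.

Several other ingredients have known counterparts. The blow-up analysis follows Ni and Takagi \cite{NT1,NT2} and its adaptation in \cite{MPV}. For semilinear spikes, the analogue of Theorem \ref{thm:eig}(2) is due to Wei and Winter \cite{WW}. Relaxing the free boundary condition by a linear function is the device used for extremal domains in \cite{PS,LS}. Small isoperimetric regions are reduced to a finite dimensional minimization in \cite{Na,Fa}. Lemma \ref{lem:pos} is an infinitesimal form of the stability inequality of Ferreri and Verzini \cite{FV}. Dumbbells were used to break symmetry in a related Dirichlet problem in \cite{CGIKO}. Our proofs do not rely on Theorem \ref{thm:old}.

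\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:lin} deals with the linearization at the half ball. In Section \ref{sec:red} we construct a candidate set at every boundary point. In Section \ref{sec:opt} we show that optimal sets are among these candidates, and we prove Theorem \ref{thm:shape}. Theorems \ref{thm:eig} and \ref{thm:red} are proved in Section \ref{sec:high}. Section \ref{sec:all}, which is independent of the others, contains the proof of Theorem \ref{thm:all}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $z=(z',z_N)$, $r=|z|$, $\nabla'=\nabla_{z'}$, $\omega_N=|B_1|$, $E^+=E\cap\R^N_+$, $\R^{N-1}=\partial\R^N_+$.
\item $\nu$ is the outer unit normal of the domain under consideration.
\item $\Sigma=\partial B\cap\R^N_+$, \ $a=|w'(r_2)|$, \ $\kappa=I(1+\beta)/a$, \ $M=\int_{\R^N_+}mw^2>0$.
\item $c,C$ are positive constants, independent of $\eps$ and of the boundary point.
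\end{itemize}

\section{The linearized limit problem}\label{sec:lin}

On $H^1(\R^N_+)$ we consider the bilinear form
\[
\Q(\vfi,\xi):=\int_{\R^N_+}(\nabla\vfi\cdot\nabla\xi-Im\vfi\xi)-\kappa\int_\Sigma\vfi\xi .
\]
Since $w''(r_2^+)-w''(r_2^-)=I(1+\beta)$, integration by parts gives
\begin{equation}\label{eq:Qw}
\Q(w,\xi)=-\kappa\int_\Sigma\xi,\qquad\Q(\partial_iw,\xi)=0\quad(i<N),\qquad\Q(\partial_Nw,\xi)=-\int_{\R^{N-1}}\frac{w'}r\,\xi .
\end{equation}
Below, $Y$ denotes a spherical harmonic which is even in $\theta_N$. Such functions give an orthonormal basis of $L^2(\Sp^{N-1}_+)$, and $\Q$ is diagonal in the corresponding decomposition.

\begin{lemma}\label{lem:pos}
If $\vfi\in H^1(\R^N_+)$ has zero radial component, then $\Q(\vfi,\vfi)\ge0$. Equality holds only if $\vfi\in\operatorname{span}\{\partial_1w,\dots,\partial_{N-1}w\}$.
\end{lemma}
\begin{proof}
Let $Y$ be normalized and of degree $k\ge1$. By the second identity in \eqref{eq:Qw}, $w'$ solves the radial equation of degree $1$, and it does not vanish for $r>0$. Writing $f=w'\cdot(f/w')$, we get
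\[
\Q(fY,fY)=\int_0^\infty\Big[(w')^2\big((f/w')'\big)^2+\big(k(k+N-2)-(N-1)\big)\frac{f^2}{r^2}\Big]r^{N-1}dr
\]
for $f\in C_c^\infty(0,\infty)$. By density and Fatou's lemma, the inequality $\ge$ holds whenever $fY\in H^1$. The right hand side vanishes only if $f=0$, or if $k=1$ and $f$ is a multiple of $w'$.
\end{proof}

Given a symmetric $(N-1)\times(N-1)$ matrix $A$, let $H=\tr A/(N-1)$ and
\[
b_A(z'):=\frac{w'(|z'|)}{2|z'|}\,Az'\cdot z',\qquad V_A:=\frac12\int_{\{|z'|<r_2\}}Az'\cdot z'\,dz'.
\]
We look for $(\vfi,\ell,\bc)\in H^1(\R^N_+)\times\R\times\R^{N-1}$ such that
\begin{equation}\label{eq:lin}
\begin{cases}
\displaystyle\Q(\vfi,\xi)+\kappa\int_\Sigma(\bc\cdot z')\xi=\ell\int_{\R^N_+}mw\xi-\int_{\R^{N-1}}b_A\xi\quad\text{for all }\xi\in H^1(\R^N_+),\\[2mm]
\displaystyle\int_\Sigma\vfi=aV_A,\qquad\nabla'\vfi(0)=0 .
\end{cases}
\end{equation}
The last condition makes sense because solutions are smooth near $0$. We shall use the following consequence of the Fourier transform: if $\mu>0$, a tempered distribution $\vfi$ with $(-\Delta+\mu)\vfi\in H^{-1}(\R^N)$ belongs to $H^1(\R^N)$. By even reflection, a bounded $\vfi\in H^1_{\rm loc}(\overline{\R^N_+})$ which satisfies the first line of \eqref{eq:lin} for $\xi\in C_c^\infty(\R^N)$ therefore lies in $H^1(\R^N_+)$.

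\begin{proposition}\label{prop:lin}
Problem \eqref{eq:lin} has exactly one solution $(w^A,\ell^A,0)$. The function $w^A$ is even in $z'$, and $\ell^A=-I\Gamma H$, where
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{(N-1)\omega_{N-1}}{2IM}\left(\int_0^\infty w|w'|r^{N-1}dr+\frac{I(1+\beta)r_2^{N+1}}{N+1}\right)>0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $A=0$. By \eqref{eq:Qw}, the choice $\xi=\bc\cdot\nabla'w$ gives $\bc=0$, and then $\xi=w$ gives $\ell=0$. The radial component of $\vfi$ has finite energy and solves the same equation as $w$ on each side of $\Sigma$. It is thus a multiple of $w$ on each side. Since it vanishes on $\Sigma$, it is zero. By Lemma \ref{lem:pos}, $\vfi$ is a combination of the $\partial_iw$, $i<N$. As $D^2w(0)=-\frac INw(0)\,\mathrm{Id}$, the condition $\nabla'\vfi(0)=0$ forces $\vfi=0$. This proves uniqueness.

For existence we take $\bc=0$ and work with functions even in $z'$, for which $\nabla'\vfi(0)=0$ is automatic. The remaining equations define an injective operator in $(\vfi,\ell)$. It is a compact perturbation of an isomorphism, hence it is onto. Finally, $\xi=w$ gives
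\begin{equation}\label{eq:ell}
\ell^AM=\int_{\R^{N-1}}b_Aw-I(1+\beta)V_A,
\end{equation}
and \eqref{eq:Gamma} follows in polar coordinates.
\end{proof}

Comparing Theorems \ref{thm:old} and \ref{thm:eig} shows that \eqref{eq:Gamma} is the constant of \cite{FMPV}. We define
\[
\rho^A(\theta):=w^A(r_2\theta)/a,\qquad\theta\in\Sp^{N-1}_+ .
\]
To compute it, let $\gamma=N/2-1$ and
\[
h_\zeta(r):=\frac{J_\zeta(\sqrt I\,r)}{J_\zeta(\sqrt I\,r_2)}\quad(r\le r_2),\qquad h_\zeta(r):=\frac{K_\zeta(\sqrt{I\beta}\,r)}{K_\zeta(\sqrt{I\beta}\,r_2)}\quad(r\ge r_2).
\]
The first positive zero of $J_\zeta$ increases continuously from $0$ to $\infty$ as $\zeta$ runs over $(-1,\infty)$ \cite[Chapter XV]{Wa}. Since $w>0$, it equals $\sqrt I\,r_2$ for some $\zeta=\zeta_*\in(-1,\gamma)$, and $h_\zeta>0$ for $\zeta>\zeta_*$. Let $f_k=(r/r_2)^{-\gamma}h_{k+\gamma}$ and let $Y$ have degree $k\ge2$. Then $(\Delta+Im)(f_kY)=0$ off $\Sigma$, so that
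\begin{equation}\label{eq:Qk}
\Q(\vfi,f_kY)=Q_k\int_{\Sp^{N-1}_+}\vfi(r_2\theta)Y,\qquad Q_k:=r_2^{N-1}\big(f_k'(r_2^-)-f_k'(r_2^+)-\kappa\big).
\end{equation}
Here $Q_k>0$ by Lemma \ref{lem:pos}. Testing \eqref{eq:lin} with $f_kY$ yields
\begin{equation}\label{eq:series}
\int_{\Sp^{N-1}_+}\rho^AY=\frac1{2aQ_k}\int_0^\infty|w'|f_kr^{N-1}dr\int_{\Sp^{N-2}}(A\theta\cdot\theta)\,Y .
\end{equation}
The components of degree $1$ vanish, and $\int_{\Sp^{N-1}_+}\rho^A=r_2^{1-N}V_A$. This determines $\rho^A$.

The next lemma says that $\rho^A$ cannot be removed by moving or dilating the ball.

\begin{lemma}\label{lem:aff}
If $\tr A\ne0$, then $\rho^A$ is not the restriction of an affine function of $\theta\in\R^N$.
\end{lemma}
\begin{proof}
Suppose it is. By evenness, $\rho^A=c_0+c_1\theta_N$, so $w^A+c_1\partial_Nw$ is constant on $\Sigma$. Let $Y$ be the zonal harmonic with axis $e_N$ and even degree $k\ge2$; it is a nonzero constant on the equator. By \eqref{eq:Qk}, $\Q(w^A+c_1\partial_Nw,f_kY)=0$. In view of \eqref{eq:Qw} and \eqref{eq:lin}, this means that $g(k+\gamma)=0$, where
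\[
g(\zeta):=\int_0^\infty h_\zeta\,|w'|\,(r^2-b)\,r^{\gamma-1}dr,\qquad b:=-2c_1/H .
\]
For $\RE\zeta$ large and $r\le r_2$, the power series of $J_\zeta$ gives $h_\zeta=(r/r_2)^\zeta(1+O(1/|\zeta|))$. For real $\zeta>0$ and $r\ge r_2$ we have $0<h_\zeta\le(r_2/r)^\zeta$, because $r^\zeta K_\zeta(r)$ decreases. Hence the normalized measures $h_\zeta|w'|r^{\gamma-1}dr$ concentrate at $r_2$ as $\zeta\to+\infty$, and $b=r_2^2$.

Next we bound $h_\zeta$ for $r\ge r_2$ and complex $\zeta$ with $\RE\zeta\ge1$. The function $y(t)=K_\zeta(\sqrt{I\beta}\,r_2e^t)$ decays rapidly and solves $y''=(\zeta^2+W)y$, with $W=I\beta r_2^2e^{2t}$. Multiplying by $\bar y/\zeta$ and taking real parts, we get
\[
\frac{\RE\zeta}{|\zeta|^2}\,E=-\RE\frac{y'(0)\bar y(0)}\zeta,\qquad E:=\int_0^\infty\big(|y'|^2+(|\zeta|^2+W)|y|^2\big)dt .
\]
In particular $y(0)\ne0$. Testing the equation with a fixed cutoff gives $|y'(0)|\le C|\zeta|E^{1/2}$. Therefore $\sup_{t\ge0}|y|\le E^{1/2}\le C|\zeta|^2|y(0)|$, that is, $|h_\zeta|\le C|\zeta|^2$.

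So $g(\zeta)/\zeta^2$ is holomorphic and bounded in a right half plane, and it vanishes along an arithmetic progression. These zeros violate the Blaschke condition, hence $g\equiv0$ there. By analyticity, $g=0$ on $(\zeta_*,\infty)$. Now let $\zeta\downarrow\zeta_*$. The integral over $(r_2,\infty)$ stays bounded. The integral over $(0,r_2)$ tends to $-\infty$, because $J_\zeta(\sqrt I\,r_2)\downarrow0$ while $J_{\zeta_*}(\sqrt I\,r)(r^2-r_2^2)<0$ in $(0,r_2)$. This is a contradiction.
\end{proof}

\section{Finite dimensional reduction}\label{sec:red}

Let $\bp=(P,O)$, where $P\in\partial\Omega$ and $O$ is an orthogonal matrix sending $e_N$ to the inner normal at $P$. Such pairs form a compact manifold. For $s=(\eps,\bp)$ we set $\Omega_s:=\eps^{-1}O^{-1}(\Omega-P)$, and we write $A$ for the matrix of $A_P$ in this frame. There is $d_0>0$ such that, in $B_{d_0/\eps}$,
\[
\Omega_s=\{x_N>\psi_s(x')\},\qquad\psi_s(x')=\eps^{-1}\psi_{\bp}(\eps x'),\qquad|\nabla\psi_s|\le1/10 .
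\]
Moreover $\psi_s=\frac\eps2Ax'\cdot x'+o(\eps)$ in $C^2_{\rm loc}$, uniformly in $\bp$.

Fix a radial $\chi\in C_c^\infty(B_{4r_2})$ with $\chi=1$ on $B_{3r_2}$, and let
\[
\Phi_s(z):=z+\chi(z)\psi_s(z')e_N,\qquad U_s:=\Phi_s^{-1}(\Omega_s).
\]
For $\eps$ small, $\Phi_s$ is a diffeomorphism and $U_s\cap B_{3r_2}=B^+_{3r_2}$.

Fix $p>N$. Let $U$ be $\Omega_s$ or $U_s$, and give $W^{1-1/p,p}(\partial U)$ the quotient norm from $W^{1,p}(U)$. For $\mu>0$, the Neumann problem for $-\Delta+\mu$ is uniquely solvable in $W^{2,p}(U)$ \cite[Chapter 2]{Gr}, and
\begin{equation}\label{eq:Lp}
\|\phi\|_{W^{2,p}(U)}\le C\big(\|(-\Delta+\mu)\phi\|_{L^p(U)}+\|\partial_\nu\phi\|_{W^{1-1/p,p}(\partial U)}\big).
\end{equation}
The constant is uniform in $s$ and locally uniform in $\mu$. Indeed, the domains are uniformly $C^2$, so the local estimates and the trace inequality are uniform, and $\|\phi\|_{L^p}$ is controlled by testing with $|\phi|^{p-2}\phi$. On $\partial U$, the function $z\cdot\nu$ and its tangential gradient are $O(\eps(1+|z|)^2)$. By the decay of $w$,
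\begin{equation}\label{eq:dnw}
\|\partial_\nu w\|_{W^{1-1/p,p}(\partial U)}\le C\eps .
\end{equation}

Fix a smooth radial function $0\le\eta\le1$, supported in $\{r_2/2<r<2r_2\}$ and equal to $1$ near $\partial B$. With a small $X=(\phi,\ell,\bc)\in\mathcal X_s:=W^{2,p}(U_s)\times\R\times\R^{N-1}$ we associate
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\Theta_\phi(z):=(1+\eta\phi)z,\qquad T:=\Phi_s\circ\Theta_\phi,\qquad v:=w+(1-\eta)\phi+\eta\,\bc\cdot z',\\
u:=v\circ T^{-1},\qquad D:=T(B^+),\qquad\lambda:=I+\ell .
\end{gathered}
\end{equation}
Here $T:\overline{U_s}\to\overline{\Omega_s}$ is a $C^1$ diffeomorphism of class $W^{2,p}$. With $J=\det DT$ and $G=(DT^\top DT)^{-1}$, we define
\begin{equation}\label{eq:Fs}
\F_s(X):=\Big(-J^{-1}\diverg(JG\nabla v)-\lambda mv,\ \ \nu\cdot G\nabla v,\ \ \int_{B^+}J-1,\ \ \nabla'\phi(0)\Big).
\end{equation}
It takes values in $\mathcal Y_s:=L^p(U_s)\times W^{1-1/p,p}(\partial U_s)\times\R\times\R^{N-1}$. The equation $\F_s(X)=0$ says that $(u,\lambda,D)$ solves \eqref{eq:eig} in $\Omega_s$, with $|D|=1$ and $\nabla u(0)=0$. Note that $u\circ T=1+\bc\cdot z'$ on $\Sigma$.

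Since $W^{1,p}$ is an algebra, the first three components of \eqref{eq:Fs} are analytic in $(T-\mathrm{id},v,\lambda)\in W^{2,p}\times W^{2,p}\times\R$, with bounds uniform in $s$. Let $\F^0_s$ be the map obtained by using $\Theta_\phi$ in place of $T$. It is analytic in $X$, and $\|\F_s^0(0)\|\le C\eps$ by \eqref{eq:dnw}. Also, $T-\Theta_\phi=((\chi\psi_s)\circ\Theta_\phi)e_N$ is $O(\eps)$ in $W^{2,p}$. Setting $L_s:=D\F_s^0(0)$, we obtain for small $X$
\begin{equation}\label{eq:taylor}
\|\F_s(X)-L_sX\|\le C(\|X\|^2+\eps).
\end{equation}
If $\partial\Omega\in C^3$, then $\|\chi\psi_s\|_{C^3}\le C\eps$. In this case $\F_s$ is $C^1$ and
\begin{equation}\label{eq:C1}
\|D\F_s(X)-L_s\|\le C(\|X\|+\eps).
\end{equation}

\begin{lemma}\label{lem:inv}
For $\eps$ small, $L_s:\mathcal X_s\to\mathcal Y_s$ is invertible and $\|L_s^{-1}\|\le C$.
\end{lemma}
\begin{proof}
Let $q:=1-\eta+\eta r|w'|$. This function is positive, Lipschitz, smooth on each side of $\partial B$, and equal to $1$ outside the support of $\eta$. The first variation of $v\circ\Theta_\phi^{-1}$ is
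\[
\vfi:=(1-\eta)\phi+\eta\,\bc\cdot z'-\eta\phi\,z\cdot\nabla w=q\phi+\eta\,\bc\cdot z'.
\]
Differentiating on each side of $\Sigma$, we find
\[
L_sX=\Big((-\Delta-Im)\vfi-\ell mw,\ \ q\,\partial_\nu\phi,\ \ r_2\int_\Sigma\phi,\ \ \nabla'\phi(0)\Big),
\]
where the Laplacian is taken pointwise in $U_s\setminus\Sigma$. Divide the first two components by $q$. They become $((-\Delta+I\beta)\phi,\partial_\nu\phi)$, plus terms in $(\ell,\bc)$, plus a first order operator in $\phi$ with bounded coefficients supported in $B_{2r_2}$. By \eqref{eq:Lp}, $L_s$ is Fredholm of index zero and
\[
\|X\|\le C\big(\|L_sX\|+\|\phi\|_{W^{1,p}(B^+_{2r_2})}+|\ell|+|\bc|\big).
\]

If the lemma fails, there are $s_n$, $X_n$ with $\eps_n\to0$, $\|X_n\|=1$ and $L_{s_n}X_n\to0$. By the last inequality and compactness, a subsequence converges locally to some $X\ne0$, with $\phi\in W^{2,p}(\R^N_+)$, which solves the homogeneous problem in $\R^N_+$. On $\Sigma$ we have $r_2\phi=(\vfi-\bc\cdot z')/a$. The jump of $\partial_r\vfi$ across $\Sigma$ is therefore
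\[
\big(q'(r_2^+)-q'(r_2^-)\big)\phi=-I(1+\beta)r_2\phi=-\kappa(\vfi-\bc\cdot z').
\]
Hence $(\vfi,\ell,\bc)$ solves \eqref{eq:lin} with $A=0$. Proposition \ref{prop:lin} gives $X=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exist}
There is $\varrho_0>0$ such that, for $\eps$ small, $\F_s$ has a zero with $\|X\|\le\varrho_0$. Every such zero satisfies $\|X\|\le C\eps$, $u>0$ and $\lambda=\lambda(D,\Omega_s)$. If $\partial\Omega\in C^3$, the zero is unique and $\|D\F_s(X)^{-1}\|\le C$.
\end{proposition}
\begin{proof}
By \eqref{eq:taylor} and Lemma \ref{lem:inv}, the map $\mathcal T(X):=X-L_s^{-1}\F_s(X)$ satisfies $\|\mathcal T(X)\|\le C_0(\|X\|^2+\eps)$. For $\varrho_0$ small, this gives the bound on the zeros. It also shows that $\mathcal T$ maps the ball of radius $2C_0\eps$ into itself.

If $X_n\rightharpoonup X$ in this ball, then $J_n$, $G_n$ and $\nabla v_n$ converge uniformly, and weakly in $W^{1,p}$. So $\F_s(X_n)\rightharpoonup\F_s(X)$, and the Schauder--Tychonoff theorem provides a fixed point. If $\partial\Omega\in C^3$, then by \eqref{eq:C1} we can choose $\varrho_0$ so that $\|D\mathcal T\|\le1/2$ on the ball of radius $\varrho_0$. This proves the last assertion.

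Finally, $u>0$ on $\overline D$ because $v=w+O(\eps)$, and $(-\Delta+\lambda\beta)u=0$ outside $\overline D$. Testing with $u^-$ gives $u\ge0$. By the strong maximum principle $u>0$, so $\lambda$ is the principal eigenvalue.
\end{proof}

We call such a zero, together with its $(u,\lambda,D)$, a \emph{reduced solution} at $s$.

\begin{proposition}\label{prop:first}
Let $0<\alpha<1-N/p$. Every reduced solution satisfies $\|u-w\|_{C^1(\overline{\Omega_s})}\le C\eps$ and
\[
D=\{x\in\Omega_s:|x|<r_2+\rho(x/|x|)\},\qquad\|\rho\|_{C^{1,1-N/p}(\Sp^{N-1})}\le C\eps .
\]
Moreover, for every $R>0$ and uniformly with respect to $\bp$ and to the solution,
\[
\lambda=I+\eps\ell^A+o(\eps),\qquad\|\rho-\eps\rho^A\|_{C^{1,\alpha}(\Sp^{N-1}_+)}=o(\eps),\qquad\sup_{\Omega_s\cap B_R}|u-w-\eps w^A|=o(\eps),
\]
where $w^A$ is extended evenly to $\R^N$.
\end{proposition}
\begin{proof}
The first bound follows from $\|X\|\le C\eps$ and $w\in C^{1,1}$. Extend $\phi$ to $W^{2,p}(B_{3r_2})$ by a fixed extension operator. Then $T$ is defined on $B_{3r_2}$, it is $O(\eps)$-close to the identity in $C^{1,1-N/p}$, and $T(z)\in\Omega_s$ if and only if $z_N>0$. So $D=T(B)\cap\Omega_s$, and we take for $r_2+\rho$ the radial function of $T(B)$.

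It suffices to prove the expansions along a sequence with $\eps\to0$ on which $\bp$ converges and $X/\eps\to(\phi_*,\ell_*,\bc_*)$, locally in $C^1$. From \eqref{eq:ansatz} we get, locally uniformly,
\[
\frac{u-w}\eps\to\vfi:=q\phi_*+\eta\,\bc_*\cdot z'-\frac\chi2(Az'\cdot z')\,\partial_Nw .
\]
In the same way, $\rho/\eps\to\rho_*:=r_2\phi_*+\frac12\theta_NAz'\cdot z'$ at $z=r_2\theta\in\Sigma$. Thus $\nabla'\vfi(0)=0$, and $\vfi=a\rho_*+\bc_*\cdot z'$ on $\Sigma$. Since $|D|=1$ and $|B\cap\Omega_s|=1-\eps V_A+o(\eps)$, we have $\int_\Sigma\rho_*=V_A$.

For $\xi\in C_c^\infty(\R^N)$,
\[
\int_{\Omega_s}\nabla(u-w)\cdot\nabla\xi-\int_{\Omega_s}(\lambda m_Du-Imw)\xi=-\int_{\partial\Omega_s}\xi\,\partial_\nu w,
\]
and on the graph of $\psi_s$
\begin{equation}\label{eq:flux}
\partial_\nu w\,d\mathcal H^{N-1}=\frac{w'(|x|)}{|x|}\,(x'\cdot\nabla\psi_s-\psi_s)\,dx'.
\end{equation}
We divide by $\eps$ and note that $\eps^{-1}\int_{\Omega_s}(m_D-m)u\xi\to(1+\beta)\int_\Sigma\rho_*\xi$. In the limit, $(\vfi,\ell_*,\bc_*)$ solves \eqref{eq:lin}, so it equals $(w^A,\ell^A,0)$, and $\rho_*=\rho^A$. The convergence in $C^{1,\alpha}$ follows by compactness.
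\end{proof}

\section{Sharp description of the optimal sets}\label{sec:opt}

\begin{proposition}\label{prop:opt}
Let $\delta$ be small and $s=(\delta^{1/N},P_\delta,O)$. After rescaling to $\Omega_s$, the triple $(u_\delta/t_\delta,\eps^2\Lambda(\delta),D_\delta)$ is a reduced solution with $\bc=0$.
\end{proposition}
\begin{proof}
We argue along an arbitrary sequence $\delta\to0$, passing to subsequences when needed. We denote the rescaled objects by $u,\lambda,D$, with $\max u=1$ for the moment. Thus $|D|=1$, and $\lambda\le I+C\eps$ by Proposition \ref{prop:exist}.

\emph{Step 1. $\lambda\ge c$.} From $\int m_Du^2>0$ we get $\beta\int u^2\le(1+\beta)\int_Du^2$, and \eqref{eq:eig} gives $\int|\nabla u|^2\le\lambda\int u^2$. We use H\"older's inequality on $D$ and the Gagliardo--Nirenberg inequality of $\Omega$, rescaled. For some $\theta\in(0,1)$ this gives
\[
\int_Du^2\le C\Big(\int|\nabla u|^2+\eps^2\int u^2\Big)^\theta\Big(\int u^2\Big)^{1-\theta}\le C(\lambda+\eps^2)^\theta\int u^2,
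\]
and the claim follows.

\emph{Step 2. Blow-up.} Move the origin to any point at which $u\to1$. The domains converge to $\R^N$ or to a half space. By local $W^{2,p}$ estimates, $u\to\bar u$ locally in $C^1$. Also $\ind D\stackrel*\rightharpoonup\vartheta$ and $\lambda\to\bar\lambda\in(0,I]$. After an even reflection in the half space case,
\[
(-\Delta+\bar\lambda\beta)\bar u=\bar\lambda(1+\beta)\vartheta\bar u\ \text{ in }\R^N,\qquad0\le\bar u\le\bar u(0)=1,\qquad0\le\vartheta\le1 .
\]
We have $\int\vartheta\le2$ in the half space case, and $\int\vartheta\le1$ otherwise. The right hand side of the equation is in $L^2$, so $\bar u\in H^1(\R^N)$. If $\bar u^*$ is its Schwarz rearrangement,
\[
\int|\nabla\bar u^*|^2\le\int|\nabla\bar u|^2=\bar\lambda\int((1+\beta)\vartheta-\beta)\bar u^2\le\bar\lambda\int m(\bar u^*)^2\le I\int m(\bar u^*)^2\le\int|\nabla\bar u^*|^2 .
\]
So equality holds throughout, $\bar\lambda=I$ and $\bar u^*=w/w(0)$. Equality in the P\'olya--Szeg\H o inequality, when $\nabla\bar u^*\neq0$ a.e., forces $\bar u$ to be a translate of $\bar u^*$ \cite{BZ}. Hence $\bar u=w/w(0)$ and $\vartheta=\ind B$. In particular $\int\vartheta=2$, so the limit domain is a half space. By symmetry its boundary contains the origin.

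Applied at a maximum point, this shows that $\max_{\partial\Omega_s}u\to1$. We may therefore apply it at $P_\delta$. In the coordinates of $\Omega_s$ we get $u\to w/w(0)$ locally, and $|D\triangle B^+|\to0$. The level which defines $D$ must then tend to $1/w(0)$. We renormalize $u$ so that this level is $1$; now $u\to w$.

\emph{Step 3. $\|u-w\|_{W^{2,p}(\Omega_s)}\to0$.} The sets $D$ are uniformly bounded. Otherwise, a blow-up at diverging points of $D$ would give a bounded nonzero solution of $\Delta\bar u=I\beta\bar u$ in $\R^N$, which is impossible. Consequently
\[
(-\Delta+\lambda\beta)(u-w)=(1+\beta)(\lambda\ind Du-I\ind Bw)-(\lambda-I)\beta w\to0\quad\text{in }L^p(\Omega_s),
\]
and we conclude by \eqref{eq:Lp} and \eqref{eq:dnw}.

\emph{Step 4. Construction of $\phi$.} Let $\tilde u=u\circ\Phi_s$, so that $\|\tilde u-w\|_{W^{2,p}(U_s)}\to0$. Consider
\[
h(z,t):=w(z)+(1-\eta(z))t-\tilde u\big((1+\eta(z)t)z\big).
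\]
For $|t|$ below a fixed small constant we have $\partial_th\ge\frac12\min q$, while $h(\cdot,0)\to0$ uniformly. So $h(z,\cdot)$ has a unique small zero $\phi(z)$. The function $\phi$ is $C^1$, it tends to $0$ uniformly, and it equals $\tilde u-w$ where $\eta=0$. Moreover
\[
\partial_th\,\nabla\phi=(1+\eta\phi)(\nabla\tilde u)\circ\Theta_\phi-\nabla w+\phi\,\big(1+z\cdot(\nabla\tilde u)\circ\Theta_\phi\big)\nabla\eta .
\]
This first gives $\phi\to0$ in $C^1$, so $\Theta_\phi$ is a diffeomorphism converging to the identity in $C^1$. It follows that $(\nabla\tilde u)\circ\Theta_\phi\to\nabla w$ in $W^{1,p}(B^+_{3r_2})$. The same formula then gives $\|\phi\|_{W^{2,p}(U_s)}\to0$.

By construction, $u\circ T=v:=w+(1-\eta)\phi$. Since $v=w$ near $\Sigma$ and $\phi$ is small, $\{v>1\}=B^+$; that is, $D=T(B^+)$. Finally, $\nabla u(0)=0$ by the choice of $P_\delta$ and the Neumann condition. Hence $X=(\phi,\lambda-I,0)$ is a zero of $\F_s$, and $\|X\|\to0$.
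\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Choose $p$ with $1-N/p>\alpha$. The representation of $D_\delta$ and claim (1) follow from Propositions \ref{prop:opt} and \ref{prop:first}. For the other claims we work in $\Omega_s$.

\emph{Proof of (2).} Let $\mathcal A$ be the intersection of $\overline{\Omega_s}$ with a fixed thin shell around $\partial B$. In $\mathcal A$ we have $u=w(\sigma)$, where $\sigma:=|T^{-1}|$, because $\bc=0$. Hence $\tau:=\sigma-|x|$ satisfies $\|\tau\|_{W^{2,p}(\mathcal A)}\le C\eps$. The equations of $u$ and $w$ give
\[
\Delta\sigma=\frac{N-1}\sigma|\nabla\sigma|^2+m_D\frac{w(\sigma)}{w'(\sigma)}\big(I|\nabla\sigma|^2-\lambda\big),\qquad\partial_\nu\sigma=0 .
\]
Since $|\nabla\sigma|^2-1$ and $\lambda-I$ are $O(\eps)$ in $C^{0,\alpha}$, we can write
\[
\Delta\tau=g_1+\ind Dg_2,\qquad\|g_1\|_{C^{0,\alpha}}+\|g_2\|_{C^{0,\alpha}}+\|\partial_\nu\tau\|_{C^{1,\alpha}(\partial\Omega_s\cap\mathcal A)}\le C\eps .
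\]

Let $\Sigma_D=\{\sigma=r_2\}$ and $n=\nabla\sigma/|\nabla\sigma|$. For $x,y\in\Sigma_D$ we have $|n(x)\cdot(y-x)|\le C|y-x|^{1+\alpha}$. So the $2$-jet $(0,0,g_2\,n\otimes n)$ on $\Sigma_D$ satisfies the hypotheses of Whitney's extension theorem \cite[Chapter VI]{St}. We obtain $V$ with
\[
\|V\|_{C^{2,\alpha}(\R^N)}\le C\eps,\qquad V=0,\quad\nabla V=0,\quad D^2V=g_2\,n\otimes n\quad\text{on }\Sigma_D .
\]
Set $\tilde\tau:=\tau-\ind DV\in W^{2,p}(\mathcal A)$. Then $\Delta\tilde\tau=g_1+\ind D(g_2-\Delta V)$ is $O(\eps)$ in $C^{0,\alpha}$, because $g_2-\Delta V$ vanishes on $\Sigma_D$. On $\Sigma_D\cap\partial\Omega_s$ we have $n\cdot\nu=0$, so $\partial_\nu V$ vanishes there together with its tangential gradient. Hence $\partial_\nu\tilde\tau=\partial_\nu\tau-\ind{\overline D}\,\partial_\nu V$ is $O(\eps)$ in $C^{1,\alpha}$. By Schauder theory for the Neumann problem, $\|\tilde\tau\|_{C^{2,\alpha}}\le C\eps$ in a thinner shell.

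In $D$ we have $|V|\le C\eps(r_2-\sigma)$. Thus, within the shell, $D=\{x\in\Omega_s:|x|+\tilde\tau<r_2\}$. We extend $\tilde\tau$ across $\partial\Omega_s$ with norm $O(\eps)$ in $C^{2,\alpha}$, and solve $|x|+\tilde\tau=r_2$ for $|x|$. This gives the required $\rho_\delta$. The limit of $\rho_\delta/\eps$ on $\Sp^{N-1}_+$ depends only on $D$, so (1) still holds.

\emph{Proof of (3).} The upper bound follows from (1). Suppose that $|D\triangle(B_R(y)\cap\Omega_s)|=o(\eps)$ along a sequence on which $A_{P_\delta}\to A$. Comparison with a reduced solution at a maximum point of $H$ gives $\tr A=(N-1)\widehat H>0$, by Propositions \ref{prop:first} and \ref{prop:opt}. Since $D\to B^+$, necessarily $(y,R)\to(0,r_2)$. The radial function of $B_R(y)$ is $R+y\cdot\theta+O(|y|^2)$. Hence, for each $t\in(0,1)$,
\[
\|\eps\rho^A-(R-r_2)-y\cdot\theta\|_{L^1(\{\theta_N>t\})}=o(\eps)+O(|y|^2).
\]
This forces $|y|+|R-r_2|=O(\eps)$. Dividing by $\eps$ and passing to the limit, we find that $\rho^A$ is affine, against Lemma \ref{lem:aff}.
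\end{proof}

\section{Higher order expansions and uniqueness}\label{sec:high}

Green's identity turns first order information on $u$ into second order information on $\lambda$.

\begin{proposition}\label{prop:second}
There are $\Gamma_1\in\R$ and $\Gamma_2>0$, depending only on $N$ and $\beta$, such that if $\partial\Omega\in C^3$ the reduced solution satisfies, uniformly in $\bp$,
\[
\lambda=I\Big(1-\Gamma H_P\eps+(\Gamma_1H_P^2-\Gamma_2|\mathring A_P|^2)\eps^2\Big)+o(\eps^2).
\]
\end{proposition}
\begin{proof}
Testing the equation of $u$ with $w$, and that of $w$ with $u$, we get
\begin{equation}\label{eq:green}
(\lambda-I)\int_{\Omega_s}m_Duw=\int_{\partial\Omega_s}u\,\partial_\nu w-I(1+\beta)\int_{\Omega_s}(\ind D-\ind B)uw .
\end{equation}
We expand each integral by means of Proposition \ref{prop:first}. The tails are controlled by $|u-w|\le C\eps$ and the exponential decay of $w$. We have $\psi_s=\frac\eps2Ax'\cdot x'+\eps^2\Pi(x')+o(\eps^2)$ in $C^1_{\rm loc}$, where $\Pi$ is a homogeneous cubic. Being odd, $\Pi$ does not contribute to integrals against radial functions. On the graph of $\psi_s$, $|x|=|x'|+O(\eps^2|x'|^3)$. Therefore $|B\cap\Omega_s|=1-\eps V_A+o(\eps^2)$ and, by \eqref{eq:flux},
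\[
\int_{\partial\Omega_s}u\,\partial_\nu w=\eps\int_{\R^{N-1}}b_Aw+\eps^2\int_{\R^{N-1}}b_Aw^A+o(\eps^2).
\]

At a point $(r_2+t)\theta$ with $t$ between $0$ and $\rho(\theta)$, we have
\[
w=1-at+o(\eps),\qquad u=1-at+a\rho(\theta)+o(\eps),
\]
so $uw-1=a(\rho-2t)+o(\eps)$. Now $\int_0^\rho(\rho-2t)\,dt=0$, and the directions within $O(\eps)$ of the equator contribute $O(\eps^3)$. Hence
\[
\int_{\Omega_s}(\ind D-\ind B)uw=|D|-|B\cap\Omega_s|+o(\eps^2)=\eps V_A+o(\eps^2).
\]
Finally, $\int_{\Omega_s}m_Duw=M+\eps M^A+o(\eps)$, where
\[
M^A:=\int_{\R^N_+}mww^A+(1+\beta)V_A-\frac12\int_{\R^{N-1}}mw^2\,Az'\cdot z'.
\]
Inserting these expansions in \eqref{eq:green} and using \eqref{eq:ell}, we obtain
\[
\lambda=I+\eps\ell^A+\eps^2\mathfrak q(A)+o(\eps^2),\qquad\mathfrak q(A):=\frac1M\Big(\int_{\R^{N-1}}b_Aw^A-\ell^AM^A\Big).
\]

The quadratic form $\mathfrak q$ is invariant under orthogonal conjugation, so $\mathfrak q(A)=I(\Gamma_1H^2-\Gamma_2|\mathring A|^2)$. For $N=2$ we have $\mathring A=0$ and we set $\Gamma_2=1$. For $N\ge3$, take $A\ne0$ with zero trace. Then $\ell^A=0$. The radial component of $w^A$ is linear and invariant in $A$, so it vanishes too. Since $w^A$ is nonzero and even in $z'$, \eqref{eq:lin} and Lemma \ref{lem:pos} give
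\[
M\mathfrak q(A)=\int_{\R^{N-1}}b_Aw^A=-\Q(w^A,w^A)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
By Proposition \ref{prop:opt}, $\eps^2\Lambda(\delta)$ is the eigenvalue of a reduced solution at $P_\delta$. By Proposition \ref{prop:exist}, it does not exceed the eigenvalue of a reduced solution at any other point. So (1) follows from Proposition \ref{prop:first}.

For (2), let $k(P)=\Gamma_1H_P^2-\Gamma_2|\mathring A_P|^2$ and $\hat k=\Gamma_1\widehat H^2-\Gamma_2\widehat S$. Comparing with a point at which $\widehat S$ is attained, Proposition \ref{prop:second} gives
\[
0\le\Gamma(\widehat H-H_{P_\delta})\le\eps\big(\hat k-k(P_\delta)\big)+o(\eps).
\]
Since $H_{P_\delta}\to\widehat H$, we have $\liminf k(P_\delta)\ge\hat k$. Hence $k(P_\delta)\to\hat k$ and $\widehat H-H_{P_\delta}=o(\eps)$. The remaining claims follow.
\end{proof}

Now let $\partial\Omega\in C^\infty$, and let $X_s$, $\lambda_s$, $D_s$ refer to the unique reduced solution. The construction is equivariant under changes of frame. By uniqueness,
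\[
F(\eps,P):=\lambda_s,\qquad D(\eps,P):=P+\eps\,O D_s
\]
do not depend on $O$.

\begin{proposition}\label{prop:smooth}
For $\eps_0$ small, $F$ extends to a function in $C^\infty([0,\eps_0)\times\partial\Omega)$.
\end{proposition}
\begin{proof}
It is enough to show that $\lambda_s$ is smooth for $\eps>0$, and that each of its derivatives is bounded. We use a finite atlas for $\bp$ and fix $\bar s=(\bar\eps,\bar\bp)$. All constants will be independent of $\bar s$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\emph{Step 1. Transport to a fixed domain.} For $s$ near $\bar s$ there are diffeomorphisms $\Xi_s:\overline{U_{\bar s}}\to\overline{\Omega_s}$, smooth in $(s,z)$, with $\Xi_{\bar s}=\Phi_{\bar s}$, $\Xi_s=\Phi_s$ on $B^+_{3r_2}$, and
\begin{equation}\label{eq:poly}
\big|\partial_s^j\nabla^i\Xi_s(z)|_{s=\bar s}\big|\le C_{ij}\langle z\rangle^{n_{ij}}\qquad\text{for all }i,j\text{ and suitable }n_{ij}.
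\end{equation}
To build them, let $\mathcal S_s:\Omega_{\bar s}\to\Omega_s$ be the natural similarity, and $\Psi_s(y)=y+\psi_s(y')e_N$. Let $\bar\chi(y)$ be a fixed cutoff evaluated at $\bar\eps y$, equal to $1$ for $|y|\le d_0/(8\bar\eps)$ and to $0$ for $|y|\ge d_0/(4\bar\eps)$. Define
\[
\Upsilon_s:=\Psi_s\circ\big[\bar\chi\,\mathrm{id}+(1-\bar\chi)\,\Psi_s^{-1}\circ\mathcal S_s\circ\Psi_{\bar s}\big]\circ\Psi_{\bar s}^{-1}\quad\text{in }B_{d_0/(2\bar\eps)},
\]
and $\Upsilon_s:=\mathcal S_s$ elsewhere. The map in brackets preserves $\{y_N=0\}$ and is the identity for $s=\bar s$. So $\Xi_s:=\Upsilon_s\circ\Phi_{\bar s}$ is a diffeomorphism onto $\overline{\Omega_s}$ for $s$ close to $\bar s$. Where $\bar\chi=1$, \eqref{eq:poly} follows from
\[
\psi_s(x')=\eps\int_0^1(1-t)\,D^2\psi_{\bp}(t\eps x')x'\cdot x'\,dt .
\]
Elsewhere, every derivative is bounded by a power of $1/\bar\eps$, and $1/\bar\eps\le C|z|$.

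Let $\mathcal G(s,\cdot):\mathcal X_{\bar s}\to\mathcal Y_{\bar s}$ be given by \eqref{eq:Fs} with $T=\Xi_s\circ\Theta_\phi$. This map is smooth in $(s,X)$, and $\mathcal G(\bar s,\cdot)=\F_{\bar s}$. Moreover $\mathcal L:=D\F_{\bar s}(X_{\bar s})$ is invertible. The implicit function theorem gives a smooth branch of zeros $\tilde X(s)$ through $X_{\bar s}$. Its function $u$ on $\Omega_s$ also defines a zero of $\F_s$: keep $\ell$, $\bc$ and $\phi|_{B^+_{3r_2}}$, and set $\phi=u\circ\Phi_s-w$ outside $B_{2r_2}$. For $s$ near $\bar s$ this zero has norm less than $\varrho_0$, so it is $X_s$. Thus $\lambda_s=I+\tilde\ell(s)$ is smooth near $\bar s$.

\emph{Step 2. Weighted estimates.} Let $\|\cdot\|_n$ denote the norms used so far, with the function components multiplied by $\langle z\rangle^n$. Applying \eqref{eq:Lp} to $\langle z\rangle^n\phi$ gives, for $n\ge1$,
\[
\|\phi\|_n\le C_n\big(\|(-\Delta+\lambda\beta)\phi\|_n+\|\partial_\nu\phi\|_n+\|\phi\|_{n-1}\big).
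\]
Outside $B_{4r_2}$, the function $v$ associated with $X_{\bar s}$ satisfies $(-\Delta+\lambda\beta)v=0$ and $\partial_\nu v=0$. By induction, $\|v\|_n\le C_n$. In the same region, the first two components of $\mathcal LX$ are $(-\Delta+\lambda\beta)\phi+\ell\beta v$ and $\partial_\nu\phi$. Starting from $\|X\|_0\le C\|\mathcal LX\|_0$, another induction gives
\begin{equation}\label{eq:weighted}
\|X\|_n\le C_n\|\mathcal LX\|_n\qquad\text{for all }n .
\end{equation}

\emph{Step 3. Conclusion.} In $B_{4r_2}$, all the derivatives of $\mathcal G$ at $(\bar s,X_{\bar s})$ are uniformly bounded multilinear maps. Outside $B_{4r_2}$, $\mathcal G$ is linear in $v$ and affine in $\ell$, and by \eqref{eq:poly} the $s$-derivatives of its coefficients grow polynomially. So, for every $n$, each derivative of $\mathcal G$ is uniformly bounded from some norm $\|\cdot\|_{n'}$ to $\|\cdot\|_n$.

Differentiate $\mathcal G(s,\tilde X(s))=0$ $j$ times at $\bar s$. This expresses $\mathcal L\,\partial_s^j\tilde X$ as a finite sum of derivatives of $\mathcal G$, applied to derivatives of $\tilde X$ of order less than $j$. By \eqref{eq:weighted} and induction on $j$, we get $\|\partial_s^j\tilde X(\bar s)\|_n\le C_{j,n}$ for all $j$ and $n$. In particular $|\partial_s^j\lambda_s|\le C_j$.
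\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Expansion \eqref{eq:F} follows from Propositions \ref{prop:second} and \ref{prop:smooth}. Each $D(\eps,P)$ has measure $\eps^N$ and eigenvalue $\eps^{-2}F(\eps,P)$. By Proposition \ref{prop:opt}, each optimal set equals $D(\eps,P_\delta)$. This gives the formula for $\Lambda$, and shows that the optimal sets are exactly the $D(\eps,P)$ with $P$ minimizing $F(\eps,\cdot)$.

For a reduced solution, $u\to w$ uniformly, and in $C^2$ near $0$ by Schauder estimates. Since $\nabla u(0)=0$ and $D^2w(0)<0$, the origin is the only maximum point of $u$. Therefore $D(\eps,P)$ determines $P$, and the map is a bijection with the stated inverse.

The function $E:=(F-I)/\eps$ is smooth up to $\eps=0$, and $E(0,\cdot)=-I\Gamma H$. Its minimum points approach $\{H=\widehat H\}$ as $\eps\to0$. Near each nondegenerate maximum point of $H$, the function $E(\eps,\cdot)$ has exactly one critical point, which depends smoothly on $\eps\in[0,\eps_0)$ for $\eps_0$ small. This proves (1) and (2). In a ball, $F$ does not depend on $P$, and $D(\eps,\cdot)$ is equivariant under the orthogonal group. This proves (3).
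\end{proof}

\section{Optimal sets of arbitrary measure}\label{sec:all}

The idea for the first part of Theorem \ref{thm:all} is that a set at positive distance from $\partial\Omega$ is improved, on average, by small translations. The mechanism is akin to the classical subharmonicity of Robin functions. Some care is needed when $\overline{D_\delta}$ only touches $\partial\Omega$ at the level $t_\delta$.

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
We drop the index $\delta$ and write $\lambda=\Lambda(\delta)$, $\mu=\lambda\beta$, $d(x)=\dist(x,\partial\Omega)$. Suppose that $u\le t$ on $\partial\Omega$.

\emph{Step 1. A dual inequality.} Let $\mathcal R:=\lambda(1+\beta)(-\Delta+\mu)^{-1}$ on $L^2(\Omega)$, with Neumann conditions, and let $\mathcal E(f):=\langle f,\mathcal Rf\rangle-\|f\|_{L^2}^2$. Let $f$ vanish outside a set $E\subset\Omega$ of measure $\delta$, and put $v=\mathcal Rf$. Since $\lambda(E,\Omega)\ge\lambda$,
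\[
\lambda(1+\beta)\langle f,v\rangle=\int_\Omega(|\nabla v|^2+\mu v^2)\ge\lambda(1+\beta)\int_Ev^2 .
\]
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:dual}
\mathcal E(f)\le0 .
\end{equation}
On the other hand, $f_0:=u\ind D$ satisfies $\mathcal Rf_0=u$. As $\mathcal R\ge0$, we have $\langle f,\mathcal Rf\rangle\ge2\langle f,u\rangle-\langle f_0,u\rangle$ for every $f$. In particular
\begin{equation}\label{eq:loss}
\mathcal E(u\ind E)\ge\int_Eu^2-\int_Du^2 .
\end{equation}

\emph{Step 2. For small $r$ there is $E_r\subset\{d>r\}$ with $|E_r|=\delta$, $|E_r\triangle D|\le Cr$ and $\mathcal E(u\ind{E_r})\ge-o(r^2)$.} Let $\omega=|D\cap\{d\le r\}|\le Cr$. Since $u\in C^{1,3/4}(\overline\Omega)$ and $\partial_\nu u=0$, we have $u\le t+Cr^{7/4}$ on $\{d\le r\}$. By \eqref{eq:loss}, it suffices to find
\begin{equation}\label{eq:Eprime}
E'\subset\{d>r\}\setminus D,\qquad|E'|=\omega,\qquad\sup_{E'}(t-u)=o(r),
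\end{equation}
and to take $E_r=(D\cap\{d>r\})\cup E'$. Let $Z=\{u=t\}\cap\partial\Omega$. It contains $\overline D\cap\partial\Omega$, and $\nabla u=0$ on $Z$.

Suppose first that $\mathcal H^{N-1}(Z)=0$. Then $\omega=o(r)$. Fix a connected Lipschitz domain $\Omega'\Subset\Omega$ on which $u-t$ takes both signs. Poincar\'e's inequality for $\min\{\max\{u,t-\tau\},t\}$, together with $\nabla u\in L^\infty$, gives $|\{t-\tau<u<t\}\cap\Omega'|\ge c\tau$ for small $\tau$. Taking $\tau=\omega/c$, we obtain \eqref{eq:Eprime}.

Suppose now that $\mathcal H^{N-1}(Z)>0$. We claim that
\begin{equation}\label{eq:density}
\theta:=h^{-N}|B_h(x_0)\cap\Omega\setminus D|\ge ch^{1/4}\qquad\text{for }x_0\in Z\text{ and }h\text{ small}.
\end{equation}
Take $x_0=0$. Let $g\ge0$ be the radial function supported in $\overline{B_h}$ for which $-\Delta g$ is the Dirac mass at $0$ minus $\ind{B_h}/|B_h|$. It has the form $h^{2-N}g_1(x/h)$ with $g_1\in L^1$, and $|\partial_\nu g|\le C|x|^{2-N}$ on $\partial\Omega$. Since $|u-t|\le C|x|^{7/4}$, Green's identity gives
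\[
\lambda\int_\Omega m_Dug=\frac1{|B_h|}\int_{\Omega\cap B_h}(t-u)+\int_{\partial\Omega}(u-t)\partial_\nu g\le C\theta h^{7/4}+Ch^{11/4}.
\]
If $\theta$ is below a fixed constant, the left hand side is at least $ch^2$. This proves \eqref{eq:density}.

There are at least $ch^{1-N}$ disjoint balls of radius $h$ centered on $Z$. By \eqref{eq:density}, their union contains a subset of $\Omega\setminus D$ of measure $ch^{5/4}$, on which $t-u\le Ch^{7/4}$. Choose $h=r^{2/3}$. Then $h^{7/4}=o(r)$, while $h^{5/4}=r^{5/6}$ is much larger than $\omega+|\{d\le r\}|$. So \eqref{eq:Eprime} holds in this case as well.

\emph{Step 3. Translations.} Extend functions by zero, and let $\mathcal R_0:=\lambda(1+\beta)(-\Delta+\mu)^{-1}$ on $\R^N$. Set $\mathcal Kf:=\mathcal Rf-(\mathcal R_0f)|_\Omega$. Using $v_0=\mathcal R_0f$ as a competitor in the Dirichlet principle for $\mathcal Rf$, we get
\[
\lambda(1+\beta)\langle f,\mathcal Kf\rangle\ge\int_{\R^N\setminus\Omega}(|\nabla v_0|^2+\mu v_0^2).
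\]
So $\mathcal K$ is a bounded, symmetric, nonnegative operator on $L^2(\Omega)$, and $\langle f_0,\mathcal Kf_0\rangle>0$.

Let $f=u\ind{E_r}$ and $f_y=f(\cdot-y)$ for $|y|=r$. Each $f_y$ vanishes outside a subset of $\Omega$ of measure $\delta$. The form of $\mathcal R_0$ is translation invariant and $\mathcal K\ge0$, so
\[
\mathcal E(f_y)-\mathcal E(f)=\langle f_y,\mathcal Kf_y\rangle-\langle f,\mathcal Kf\rangle\ge2\langle f_y-f,\mathcal Kf\rangle .
\]
The function $\mathcal Kf$ solves $\Delta(\mathcal Kf)=\mu\mathcal Kf$ in $\Omega$. If $d(x)>r$, its mean over $\partial B_r(x)$ is $\mathcal M(r)\,\mathcal Kf(x)$, where $\mathcal M(r)$ is the mean of $\cosh(\sqrt\mu\,y_1)$ over $\partial B_r$. Note that $\mathcal M(r)\ge1+\mu r^2/(2N)$. Averaging over $y$, we find some $y$ with
\[
\mathcal E(f_y)\ge\frac{\mu r^2}N\langle f,\mathcal Kf\rangle-o(r^2).
\]
As $r\to0$ we have $f\to f_0$ in $L^2$, so the right hand side is eventually positive. This contradicts \eqref{eq:dual}.
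\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
Fix $L$ with $\beta L>4(1+\beta)$, and let $K=\beta L-2(1+\beta)>1$. Then $2/(\beta L)>1/K$.

Place three smooth convex bodies $R_1,R_0,R_2$, of measures $1,L,1$, in this order along the $x_1$ axis. We require that consecutive bodies face each other at distance $1$ through flat portions orthogonal to the axis, and that $\{x_1=0\}$ crosses $R_0$. Join them by two circular cylinders around the axis, with cross section of measure $\tau$. Round off each of the four junctions by adding a fillet of fixed shape, scaled with the radius of the cylinders. Call the resulting smooth domain $\Omega_\tau$. Every $\delta\in(1,2)$ is admissible in $\Omega_\tau$.

Take a set $D\subset R_1\cup R_2$ of measure $\delta$. Take the test function equal to $1$ on $R_1\cup R_2$ and to $2/(\beta L)$ on $R_0$, constant near the junctions and affine in between. As $\tau\to0$, its Rayleigh quotient divided by $\tau$ has a limit $\lambda_*$. This limit is continuous in $\delta$ near $2$ and equals $1-2/(\beta L)$ for $\delta=2$. We fix $\delta\in(1,2)$ so close to $2$ that $0<\lambda_*<1-1/K$.

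Let $D_\tau=\{u_\tau>t_\tau\}$ be any optimal set, with $\|u_\tau\|_{L^2}=1$. Then $\int|\nabla u_\tau|^2\le C\tau$. Along a subsequence, $u_\tau$ converges in $H^1(R_i)$ to a constant $a_i\ge0$, and $\int m_{D_\tau}u_\tau^2\to Q\ge0$. We use the embedding $H^1(R_i)\subset L^q(\partial R_i)$, valid for some $q>2$. It shows that the mean of $u_\tau$ over an end of a cylinder differs from its mean over the adjacent $R_i$ by $O(\tau^{1/2-1/q})$. Integrating along the cylinders, we get
\begin{equation}\label{eq:discrete}
(a_1-a_0)^2+(a_2-a_0)^2\le\lambda_*Q .
\end{equation}
The same integration, and the scaled Poincar\'e inequality at the junctions, show that $\int u_\tau^2$ over the cylinders and the fillets tends to $0$. In particular the $a_i$ are not all zero.

We claim that $a_0<\min\{a_1,a_2\}$. Suppose, say, that $a_2\le a_0$. Since $|D_\tau|<2$,
\[
Q\le a_1^2+\big(2(1+\beta)-\beta L\big)a_0^2=a_1^2-Ka_0^2\le\frac{(a_1-a_0)^2}{1-1/K}.
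\]
With \eqref{eq:discrete}, this gives $Q=0$ and $a_0=a_1=a_2>0$. But then $Q\le(1-K)a_0^2<0$, which is absurd.

Since $\delta<|R_1\cup R_2|$, we have $\liminf t_\tau\ge\min\{a_1,a_2\}>a_0$. By local elliptic estimates, $u_\tau\to a_0$ uniformly on $\overline{R_0}$ away from the junctions. Therefore $D_\tau$ does not meet $\{x_1=0\}$ for small $\tau$, and $|D_\tau\setminus(R_1\cup R_2)|\to0$. As $\delta>1$, the set $D_\tau$ meets both $R_1$ and $R_2$, so it is disconnected. Since the sequence of optimal sets was arbitrary, the claim holds for all small $\tau$.
\end{proof}

\end{document}
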